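\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The exact stability threshold for exterior cube $\gamma$-factors]{The exact stability threshold of the exterior cube $\gamma$-factors for $\GL(6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\mathbb Q_p$ and $t\ge0$ an integer. We show that, on the generic representations $\pi$ of $\GL_6(F)$ of depth at most $t$, the Langlands--Shahidi factor $\gamma(s,\pi\otimes\chi,\wedge^3,\psi)$ is a function of the central character of $\pi$ if and only if
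\[
\operatorname{depth}(\chi^3)>\max\{2t-v_F(6),\ (1+\tfrac1p)t\},
\]
and we compute its value. For the Langlands--Shahidi factors of any split group, we obtain the stable formula in the range that Deligne and Henniart established for Artin factors. This last result has no exceptions when $p\ge7$, and for smaller $p$ it excludes only twists of bounded depth. The proofs are local. They express the local coefficient through the values of one partial Bessel function on a maximal compact subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a finite extension $F$ of $\mathbb Q_p$, with normalized valuation $v_F$, and a non-trivial additive character $\psi$ of $F$. We write $d(\cdot)$ for the depth of a representation. For a ramified character of $F^\times$ this is the conductor exponent minus one. A local factor is called stable if a highly ramified twist leaves only the central character visible in it. Stability was proved by Deligne \cite{Del} for Artin factors and by Jacquet and Shalika \cite{JS} for the standard factors of general linear groups. Deligne and Henniart \cite{DH} made the first result quantitative: it is enough that the depth of the twist exceed twice the depth of the representation. For a quantitative form of the second, see \cite{Ass}.

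For Langlands--Shahidi factors, the usual approach combines Shahidi's integral formula for local coefficients \cite{Sha02} with asymptotics of partial Bessel functions, as in \cite{CPSS,CST}. In positive characteristic there is also the global method of Gan and Lomel\'i \cite{GL}. The closest work to ours is that of Deng and She \cite[Theorem 1.1]{DS}. Their theorem states that irreducible generic representations $\pi_1,\pi_2$ of $\GL_6(F)$ with equal central characters satisfy
\begin{equation}\label{stab}
\gamma(s,\pi_1\otimes\chi,\wedge^3,\psi)=\gamma(s,\pi_2\otimes\chi,\wedge^3,\psi)
\end{equation}
once $\chi$ is ramified enough. It does not say how much ramification is needed. Our main result answers this exactly, for every $F$.

\begin{thm}\label{main}
Let $t\ge0$ be a real number and $\chi$ a character of $F^\times$.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{threshold}
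d(\chi^3)>\max\{2t-v_F(6),\ (1+\tfrac1p)t\}.
\end{equation}
Then every irreducible generic representation $\pi$ of $\GL_6(F)$ of depth at most $t$, with central character $\omega_\pi$, satisfies
\[
\gamma(s,\pi\otimes\chi,\wedge^3,\psi)=\gamma(s,\omega_\pi\chi^3,\psi)^{10}\,\gamma(s,\chi^3,\psi)^{10}.
\]
\item[(b)] Suppose that $t$ is an integer and that \eqref{threshold} fails. Then \eqref{stab} fails for some irreducible generic $\pi_1,\pi_2$ of depth at most $t$ with equal central characters.
\end{enumerate}
\end{thm}

For $p\ge5$ the threshold is $2t$, and (b) holds for all real $t$ (Remark \ref{realt}). For $p=2,3$ the threshold is lower than the Deligne--Henniart bound.

Most of the argument applies to any split group. Let $G$ be split reductive, with connected centre and simply connected derived group. Let $P=MN$ be the maximal standard parabolic subgroup attached to a simple root $\alpha$, and let $\nu$ be an algebraic character of $M$ with $\langle\nu,\alpha^\vee\rangle=1$. The Langlands--Shahidi method attaches $\gamma$-factors to the representations $r_i$ of the dual group of $M$ whose weights are the coroots $\beta^\vee$ with $\langle\nu,\beta^\vee\rangle=i\ge1$. The sum $\zeta$ of the weights of $r_1$ is a central cocharacter of $M$. Consider the following condition.
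\begin{enumerate}
\item[$(*)$] If $\beta$ is a root in $N$ and $p$ divides $\langle\nu,\beta^\vee\rangle$, then $\beta$ is the highest root in $N$ and is orthogonal to the roots of $M$.
\end{enumerate}
It always holds if $p\ge7$. It holds for every $p$ if $r_2=0$, or if $(G,M)$ has type $(E_6,A_5)$, $(E_7,D_6)$ or $(E_8,E_7)$. For a character $\eta$ of $F^\times$ of positive depth, choose $c_\eta\in F^\times$ with $\eta(1+x)=\psi(c_\eta x)$ for $v_F(x)>d(\eta)/2$.

\begin{thm}\label{general}
There is a constant $b\ge0$, depending only on $F$ and $(G,P,\nu)$, such that
\[
\gamma(s,\sigma\otimes(\eta\circ\nu),r_1,\psi)=\omega_\sigma(\zeta(c_\eta))^{-1}\,\gamma(s,\eta,\psi)^{\dim r_1}
\]
for every irreducible generic representation $\sigma$ of $M$ and every $\eta$ with $d(\eta)>\max\{2d(\sigma),b\}$. If $(*)$ holds, one can take $b=0$.
\end{thm}

We do not know whether $b=0$ is always admissible, and we do not treat non-split groups. For the exterior cube, Theorem \ref{general} also gives the exact hypothesis on central characters.

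\begin{cor}\label{central}
If $\pi$ is an irreducible generic representation of $\GL_6(F)$ and $d(\chi^3)>2d(\pi)$, then
\[
\gamma(s,\pi\otimes\chi,\wedge^3,\psi)=\omega_\pi(c_{\chi^3})^{-10}\,\gamma(s,\chi^3,\psi)^{20}.
\]
Two irreducible generic representations satisfy \eqref{stab} for all sufficiently ramified $\chi$ if and only if $\omega_{\pi_1}^{10}=\omega_{\pi_2}^{10}$.
\end{cor}

The proofs use neither the local Langlands correspondence nor the theorem of \cite{DS}. We normalize $\psi$ so that $c_\eta=1$. A generic $\sigma$ of depth less than $n=d(\eta)$ then has a distinguished vector, whose Whittaker function restricts to a partial Bessel function $j_\sigma$ on $Z_MM(\cO)$. Vectors of this kind are due to Howe and Rodier, see \cite{Rod,Bar}. The subgroups we use to define them are analogues of those of Raskin \cite{Ras}, which Yang \cite{Yang} related to depth in the setting of loop groups.

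The local coefficient is the inverse of an integral over $\ol N$. We cut $\ol N$ into shells and remove most of them by a commutator computation. Under $(*)$, the remaining part involves only $j_\sigma$. When $2d(\sigma)<n$, the function $j_\sigma$ is determined by the central character, and the stable formula follows. To go below $2d(\sigma)$ for $\GL_6$, we show that $j_\pi$ is shared by a representation induced from $\GL_2$ or $\GL_3$. The exterior cube factor then becomes a product of standard factors, and the non-abelian ones occur with exponents divisible by $p$.

Section 2 fixes notation and collects the facts on $\gamma$-factors that we use. Section 3 studies $j_\sigma$ and the local coefficient, proves Theorem \ref{general} and Corollary \ref{central}, and ends with the proof of Theorem \ref{main}.

\section{Notations and preliminaries}
\subsection{Notations}
\begin{itemize}
\item $\cO$ is the ring of integers of $F$. For real $a$, we put $\fp^a=\{x:v_F(x)\ge a\}$ and $\fp^{a+}=\{x:v_F(x)>a\}$. We say that $\psi$ has depth $n$ if it is trivial on $\fp^{n+1}$ but not on $\fp^n$. Then $\fp^{a+}$ and $\fp^{n-a}$ are each other's annihilators.
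\item We say that $\psi$ is \emph{adapted} to a character $\eta$ of depth $n\ge1$ if $\eta(1+x)=\psi(x)$ for $v_F(x)>n/2$. Such a $\psi$ has depth $n$. Every $\psi$ of positive depth is adapted to some $\eta$, and conversely.
\item A split connected reductive group $G$ is identified with its $F$-points. It comes with a Borel subgroup $B=TU$, roots $\Phi$, simple roots $\Delta$, and a Chevalley system $x_\beta$ with Lie algebra elements $X_\beta$ and $H_\beta=[X_\beta,X_{-\beta}]$. The centre is $Z_G$, and bars denote opposite subgroups. We extend $\psi$ to $U$ through the sum of the simple root coordinates.
\item For $y\in X_*(T)\otimes\mathbb R$, the Moy--Prasad subgroups and lattices are $G_{y,a}$, $G_{y,a+}$, $\fg_{y,a}$, $\fg_{y,a+}$. Thus $x_\beta(c)\in G_{y,a}$ means $v_F(c)+\beta(y)\ge a$. We put $K=G(\cO)$ and $K_j=G_{0,j}$. For a subgroup $H$, we put $H_{y,a}=H\cap G_{y,a}$ and $H_j=H\cap K_j$.
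\item We freely use Iwahori factorizations, the inclusion $[G_{y,a},G_{y,a'}]\subset G_{y,a+a'}$, and the $G_{y,0}$-equivariant isomorphism $G_{y,a}/G_{y,a'+}\simeq\fg_{y,a}/\fg_{y,a'+}$ for $0<a\le a'<2a$; see \cite[Chapter 13]{KP}.
\item The depth of an irreducible representation is the least $t$ for which some $G_{y,t+}$ has a non-zero fixed vector. Constituents of a parabolically induced representation have the depth of the inducing representation \cite[Theorem 5.2]{MP}.
\item If $\sigma$ is irreducible and generic, $\lambda$ is a non-zero Whittaker functional on it, and $W_v(g)=\lambda(\sigma(g)v)$. Averages of vectors over compact groups use probability measures. Measures on unipotent radicals give their $\cO$-points volume one.
\end{itemize}

\subsection{Intertwining operators and local coefficients}\label{sec:lc}
Let $P=MN$ be a maximal standard parabolic subgroup of a split group $G$. Let $\nu$ be an algebraic character of $M$ with $\langle\nu,\beta^\vee\rangle>0$ for $\beta\in\Phi_N$. Put $w_0=w_Gw_M$, the product of the two longest Weyl elements, and let $P'=M'N'$ be the standard parabolic subgroup with $M'=w_0Mw_0^{-1}$. Choose a representative $\dot w_0\in K$ that conjugates $x_\beta(c)$ to $x_{w_0\beta}(c)$ for $\beta\in\Delta_M$.

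Let $\sigma$ be an irreducible generic representation of $M$, and let $I(s,\sigma)=\Ind_P^G(\sigma\otimes|\nu|^s)$ be the normalized induction. For $\operatorname{Re}s\gg0$ the integral $Af(g)=\int_{N'}f(\dot w_0^{-1}ug)\,du$ converges and maps $I(s,\sigma)$ to a representation induced from $P'$. The source and target carry the Whittaker functionals
\[
\Lambda(f)=\int_{N'}\lambda(f(\dot w_0^{-1}u))\psi^{-1}(u)\,du,\qquad
\Lambda'(f')=\int_N\lambda(f'(\dot w_0u))\psi^{-1}(u)\,du .
\]
The local coefficient is the non-zero meromorphic function defined by $\Lambda=C_\psi(s,\sigma)\,\Lambda'\circ A$.

Now let $(G,P,\nu)$ be as in Theorem \ref{general}. We use the following properties of Shahidi's factors; see \cite[Theorem 3.5 and \S4]{Sha90}, \cite[Chapter 8]{Sha10}, and the summary in \cite[\S2.2]{HL}.
\begin{enumerate}
\item[(G1)] They are multiplicative under parabolic induction. In particular, if $\sigma$ is the generic constituent of the principal series of a character $\mu$ of $T$, then
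\[
\gamma(s,\sigma,r_i,\psi)=\prod_{\langle\nu,\beta^\vee\rangle=i}\gamma(s,\mu\circ\beta^\vee,\psi).
\]
This formula fixes our convention on contragredients. For pairs of type $(A_k,A_{k-1})$ one obtains the standard factors of $\GL_k$ \cite{Sha84}.
\item[(G2)] A change of $\psi$ multiplies $\gamma(s,\sigma,r_i,\psi)$ by a quantity that depends on $\sigma$ only through $\omega_\sigma$.
\item[(G3)] For $r_i\ne0$, let $G^{(i)}$ be the split group with maximal torus $T$ whose roots and coroots are the $\beta,\beta^\vee$ with $i\mid\langle\nu,\beta^\vee\rangle$. It has $M$ as a maximal Levi subgroup. Its local coefficient $C^{(i)}_\psi(s,\sigma)$ equals $\prod_{i\mid j}\gamma(js,\sigma,r_j,\psi)$, up to a constant and the value of $\omega_\sigma$ at a fixed element. These two factors account for the choices of measures and representatives.
\end{enumerate}
By M\"obius inversion there are integers $a_i$, a constant $c$ and an element $z\in Z_M$, all independent of $\sigma$, with
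\begin{equation}\label{mobius}
\gamma(s,\sigma,r_1,\psi)=c\,\omega_\sigma(z)\prod_iC^{(i)}_\psi(s,\sigma)^{a_i}.
\end{equation}
Condition $(*)$ passes from $G$ to each $G^{(i)}$.

\subsection{Gauss sums}
Let $G=\GL_k$, and let $\psi$ be adapted to $\eta$, of depth $n$. Here $\fg_{y,a}\fg_{y,a'}\subset\fg_{y,a+a'}$, and $G_{y,a}=1+\fg_{y,a}$ for $a>0$. The principal $j\times j$ minors of an element of $\fg_{y,a}$ lie in $\fp^{ja}$. The annihilator of $\fg_{y,a+}$ for the pairing $\psi(\tr XY)$ is $\fg_{y,n-a}$. The next lemma is a form of the classical evaluation of non-abelian Gauss sums \cite{BF}.

\begin{lem}\label{gauss}
Let $\tau$ be an irreducible representation of $\GL_k(F)$ and $Y\in\fg_{y,0+}$. Let $v$ be a vector with $\tau(1+X)v=\psi(\tr YX)v$ for all $X\in\fg_{y,n/2}$. Then
\[
\gamma(s,\tau\otimes\eta,\psi)\,v=\gamma(s,\eta,\psi)^k\,\eta(\det(1+Y))^{-1}\psi(\tr Y)\,\tau(1+Y)^{-1}v .
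\]
\end{lem}

\begin{proof}
Put $\varphi(1+X)=\psi(-\tr((1+Y)X))$ for $X\in\fg_{y,(n/2)+}$, and $\varphi=0$ elsewhere. Its Fourier transform $\widehat\varphi$ is a constant times $\psi\circ\tr$ on $1+Y+\fg_{y,n/2}$, and is zero elsewhere. Both supports lie in $G_{y,0+}$, so the Godement--Jacquet functional equation \cite{GJ} reads
\[
\int\widehat\varphi(g)\eta(\det g)^{-1}\tau(g)^{-1}v\,dg=\gamma(s,\tau\otimes\eta,\psi)\int\varphi(g)\eta(\det g)\tau(g)v\,dg .
\]
On the support of $\varphi$ we have $\eta(\det(1+X))=\psi(\tr X)$, so the integrand on the right is $v$. On the left, write $g=(1+X)(1+Y)$ with $X\in\fg_{y,n/2}$. The integrand becomes a constant times
\[
\psi(\tr X)\eta(\det(1+X))^{-1}\cdot\eta(\det(1+Y))^{-1}\psi(\tr Y)\tau(1+Y)^{-1}v .
\]
This proves the formula up to a constant independent of $\tau$, $Y$ and $s$. The trivial representation, with $Y=0$, identifies the constant as $\gamma(s,\eta\circ\det,\psi)=\gamma(s,\eta,\psi)^k$.
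\end{proof}

For $k=1$ the lemma says the following. If $z\in\fp$ and $\mu(1+x)=\psi(zx)$ for $v_F(x)\ge n/2$, then
\begin{equation}\label{abelian}
\gamma(s,\mu\eta,\psi)=\gamma(s,\eta,\psi)\,(\mu\eta)(1+z)^{-1}\psi(z).
\end{equation}
In particular $\gamma(s,\mu\eta,\psi)=\gamma(s,\eta,\psi)$ when $2d(\mu)<n$.

\section{The stable range of exterior cube $\gamma$-factors}
\subsection{The $(G,M)$-pair of type $E_6$}\label{sec:E6}
Let $X^*(T)$ have basis $e_0,\dots,e_6$, with dual basis $e_i^\vee$. Take the following positive roots and coroots, where $1\le i<j\le6$ in the first column and $1\le i<j<k\le6$ in the second:
\[
\begin{array}{c|c|c|c}
\beta&e_i-e_j&e_i+e_j+e_k-e_0&e_1+\dots+e_6-2e_0\\ \hline
\beta^\vee&e_i^\vee-e_j^\vee&e_i^\vee+e_j^\vee+e_k^\vee+e_0^\vee&e_1^\vee+\dots+e_6^\vee+2e_0^\vee
\end{array}
\]
This defines a split group $G$ of type $E_6$ with connected centre and simply connected derived group. For $\alpha=e_4+e_5+e_6-e_0$ we get $M=\GL_6\times\GL_1$, and we take $\nu=e_0$. Then $r_1=\wedge^3\boxtimes\mathrm{std}$ and $\zeta=10(e_1^\vee+\dots+e_6^\vee)+20e_0^\vee$. The highest root is orthogonal to $\Phi_M$, and it is the only root in $N$ with $\langle\nu,\beta^\vee\rangle\ne1$. So $(*)$ holds for every $p$.

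The character $(g,a)\mapsto a^{-3}\det g$ of $M$ extends to $G$. Its kernel in $M$ is the Levi subgroup of the simply connected group used in \cite{DS}. Local coefficients are unchanged by restriction to the derived group and by twisting with characters of $G$. Hence
\begin{equation}\label{cube}
\gamma(s,\pi\otimes\chi,\wedge^3,\psi)=\gamma(s,(\pi\boxtimes1)\otimes(\eta\circ\nu),r_1,\psi),\qquad\eta=\chi^3 .
\end{equation}

\subsection{Partial Bessel functions}\label{sec:bessel}
In this subsection $G$ is any split group and $\psi$ has depth $n\ge1$. The results will be applied both to the ambient group and to its Levi subgroup. Let $\rho^\vee$ be half the sum of the positive coroots. For real $t\ge0$ put
\[
y_t=(t-n)\rho^\vee,\qquad U[t]=U_{y_t,0},\qquad \ol B[t]=\ol B_{y_t,t+},\qquad J_t=U[t]\,G_{y_t,t+}=U[t]\,\ol B[t].
\]
As $t$ grows, $U[t]$ increases and exhausts $U$, while $\ol B[t]$ decreases. Note that $J_n=U(\cO)K_{n+1}$.

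Since $\psi$ is trivial on $U_{y_t,t+}$, it extends from $U[t]$ to a character $\psi_t$ of $J_t$ that is trivial on $G_{y_t,t+}$. For a smooth representation $V$, let $V[t]$ be the $\psi_t$-eigenspace and $\mathsf P_t$ the projector onto it. If $v$ is fixed by $\ol B[t]$, then
\begin{equation}\label{proj}
\mathsf P_tv=\int_{U[t]}\psi^{-1}(u)\,uv\,du ,
\end{equation}
so $v$ and $\mathsf P_tv$ have the same image in the space of coinvariants $V_{U,\psi}$.

\begin{prop}\label{howe}
\begin{enumerate}
\item[(a)] The map $V[t]\to V_{U,\psi}$ is injective.
\item[(b)] For $\sigma$ irreducible and generic, the following are equivalent: {\rm(i)} $d(\sigma)\le t$; {\rm(ii)} $\lambda$ is non-zero on a vector fixed by $\ol B[t]$; {\rm(iii)} $\dim\sigma[t]=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A vector in the kernel is killed by $\mathsf P_{t'}$ for large $t'$. The pair $(J_t,\psi_t)$ is a right-continuous step function of $t$, with a discrete set of jumps. By \eqref{proj} it is enough to show, for $t>0$ and small $\epsilon>0$, that $\mathsf P_t$ is injective on $V[t-\epsilon]$.

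Put $y=y_t$. Then $J_{t-\epsilon}=U_{y,0+}\ol B_{y,t}$ contains $G_{y,t}$. Call a character of $G_{y,t}/G_{y,t+}$ \emph{regular} if it is trivial on $\ol B_{y,t}$ and non-trivial on every simple root subgroup. The restriction $\xi$ of $\psi_{t-\epsilon}$ is regular. The group $\ol B_{y,0}G_{y,0+}$ preserves regularity. A Weyl element of $G_{y,0}/G_{y,0+}$ that carries one regular character to another sends all roots in $\Delta$ to positive roots, so it is trivial. By the Bruhat decomposition of $G_{y,0}/G_{y,0+}$, the stabilizer of $\xi$ lies in $\ol B_{y,0}G_{y,0+}$. Its intersection with $U_{y,0}$ is therefore $U_{y,0+}$. So for $v\in V[t-\epsilon]$, the $\xi$-component of $\mathsf P_tv$ is $[U_{y,0}:U_{y,0+}]^{-1}v$.

(b) Assume (i). Then $\sigma$ is generated by its $G_{y,t+}$-fixed vectors for some $y$. Since $G=U\,N_G(T)\,G_{y,0}$, there are a point $y'\in X_*(T)\otimes\mathbb R$ and a $G_{y',t+}$-fixed vector $v$ with $\lambda(v)\ne0$. Then $\psi$ is trivial on $U_{y',t+}$, which forces $\beta(y')\le t-n=\beta(y_t)$ for $\beta\in\Delta$. Hence $\ol B[t]\subset G_{y',t+}$, and (ii) holds. Next, (ii) implies (iii) by \eqref{proj}, part (a) and the uniqueness of Whittaker functionals. Finally (iii) implies (i), because $\psi_t$ is trivial on $G_{y_t,t+}$.
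\end{proof}

For $t\ge d(\sigma)$, let $v_t\in\sigma[t]$ be the vector with $\lambda(v_t)=1$. If $d(\sigma)\le n$, the \emph{partial Bessel function} of $\sigma$ is
\[
j_\sigma=W_{v_n}|_{Z_GK}.
\]
It determines $\omega_\sigma$. By \eqref{proj}, we have $\mathsf P_n\sigma(g)v_n=j_\sigma(g)v_n$ for $g\in K$. So $j_\sigma|_K$ depends only on the representation of $K$ generated by $v_n$. That representation is irreducible, because $\dim\sigma[n]=1$.

Let $h$ be an integer with $0\le h<n/2$. The group $K_{n-h}/K_{n+1}$ is central in $K_{h+1}/K_{n+1}$. Hence $U_{h+1}K_{n-h}=U_{h+1}\ol B_{n-h}$ has a character that equals $\psi$ on $U_{h+1}$ and is trivial on $\ol B_{n-h}$. If $v$ is fixed by $\ol B_{n-h}$ and $\lambda(v)=1$, then the vector $v^h$ defined by the first formula below transforms by this character:
\begin{equation}\label{vh}
v^h=\int_{U_{h+1}}\psi^{-1}(u)\,uv\,du,\qquad v_n=\int_{U(\cO)}\psi^{-1}(u)\,uv^h\,du .
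\end{equation}
The second formula follows from \eqref{proj}. If $d(\sigma)\le t<n-h$, one may take $v=v_t$. Let $\mathsf E_h$ denote the average of $\sigma$ over $\ol B_{n-h}$.

\begin{lem}\label{Eh}
If $d(\sigma)<n-h$, then $\lambda(\mathsf E_hv_n)$ is a positive number independent of $\sigma$.
\end{lem}

\begin{proof}
Each $uv^h$ in \eqref{vh} is an eigenvector of $K_{n-h}$, for a character independent of $\sigma$. So $\lambda(\mathsf E_hv_n)$ is the measure of the set of $u\in U(\cO)$ for which this character is trivial on $\ol B_{n-h}$. That set contains $U_{h+1}$.
\end{proof}

Suppose now that $Z_G$ is connected. Then $T=Z_G\times T'$, where the simple roots identify $T'$ with $\mathbb G_m^\Delta$. Comparing $W_v(g\,x_\beta(c))$ with $W_v(x_\beta(\beta(g)c)\,g)$ for $g\in T$ gives the following fact, for any integer $l\ge1$.
\begin{enumerate}
\item[(T)] If $v$ transforms by $\psi$ under $x_\beta(\fp^{n+1-l})$ for all $\beta\in\Delta$, then $W_v|_T$ is supported on $Z_GT'_l$.
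\end{enumerate}

\begin{prop}\label{jstable}
Assume that $Z_G$ is connected. Among irreducible generic representations with $2d(\sigma)<n$, the function $j_\sigma$ depends only on $\omega_\sigma$.
\end{prop}

\begin{proof}
Fix $t<n/2$ and consider all $\sigma$ with $d(\sigma)\le t$. The vector $v_t$ is fixed by $T_l$, where $l=\lfloor t\rfloor+1$, and (T) applies with this $l$. So $W_{v_t}|_T$ depends only on $\omega_\sigma$. Since $n-t>t$, we have $\ol U(\cO)\subset G_{y_t,n-t}\subset G_{y_t,t+}$, and this group fixes $v_t$. Therefore the restriction of $W_{v_t}$ to the Iwahori subgroup $I=U_1T(\cO)\ol U(\cO)$ depends only on $\omega_\sigma$. The same is true of $W_{v^0}|_I$, where $v^0$ is formed from $v=v_t$.

The vector $v^0$ is fixed by $\ol B_nK_{n+1}$, a normal subgroup of $I$. Let $w\ne1$ be a Weyl element with representative $\dot w\in K$, and choose $\beta\in\Delta$ with $w^{-1}\beta<0$. For $g\in I$, the vector $\dot wgv^0$ is fixed by $x_\beta(\fp^n)$, so $\lambda$ kills it. As $K=\bigcup_wU(\cO)\dot wI$, the function $W_{v^0}|_K$ is supported on $U(\cO)I$ and depends only on $\omega_\sigma$. Now apply \eqref{vh}.
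\end{proof}

\subsection{Local coefficient formula}
Let $(G,P,\nu)$ be as at the start of Section \ref{sec:lc}. Let $\psi$ be adapted to $\eta$, of depth $n$. Let $\sigma$ be an irreducible generic representation of $M$ with $d(\sigma)<n$, and put $\sigma_\eta=\sigma\otimes(\eta\circ\nu)$. The symbols $v_n$, $v^h$, $\mathsf E_h$ and $j_\sigma$ refer to $M$ and $\sigma$. Since $\eta\circ\nu$ is trivial on $J_n\cap M$, we have $\sigma_\eta[n]=\mathbb Cv_n$.

Choose $x_1\in X_*(T)\otimes\mathbb R$ on which $\Delta_M$ vanishes and the remaining simple root takes the value $-1$. For $\kappa\ge0$ put
\[
x_\kappa=\kappa x_1,\qquad \ol N(\kappa)=\ol N_{x_\kappa,0},\qquad S_\kappa=\ol N_{x_\kappa,0}\smallsetminus\ol N_{x_\kappa,0+}.
\]
Then $\ol N$ is the disjoint union of $\ol N(\cO)$ and the shells $S_\kappa$ with $\kappa>0$. The shells are non-empty only for a discrete set of $\kappa$. Note that $M_{x_\kappa,a}=M_{0,a}$.

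The Iwahori factorization of $J_n$ shows that there is $f\in I(s,\sigma_\eta)[n]$ supported on $P\dot w_0^{-1}N'(\cO)$, with
\[
f(\dot w_0^{-1}u)=\psi(u)v_n\qquad(u\in N'(\cO)).
\]

\begin{lem}\label{formula}
For $\operatorname{Re}s\gg0$,
\[
C_\psi(s,\sigma_\eta)^{-1}v_n=\lim_{\kappa\to\infty}\int_{\ol N(\kappa)}f(\bar u)\,d\bar u .
\]
\end{lem}

\begin{proof}
We first show that $f'=Af$ is supported on $P'\dot w_0N(\cO)$. It transforms by $\psi_n$ under $J_n$, and $G=\bigcup_wP'\dot wK_1U(\cO)$. Suppose $w\beta\in\Phi_{N'}$ for some $\beta\in\Delta$. For $g\in K_1$ and $c\in\fp^n$, the inclusion $[K_1,K_n]\subset K_{n+1}$ gives
\[
\psi(c)f'(\dot wg)=f'(\dot wg\,x_\beta(c))=f'(\dot w\,x_\beta(c)g)=f'(\dot wg).
\]
So $f'$ vanishes on that double coset. The remaining $w$ satisfy $wBw^{-1}\subset\ol{P'}$, and they contribute $P'\dot w_0K_1U(\cO)=P'\dot w_0N(\cO)$.

It follows that $\Lambda'(Af)=\lambda(Af(\dot w_0))$, while $\Lambda(f)=1$. Finally $Af(\dot w_0)=\int_{\ol N}f(\bar u)\,d\bar u$. Each truncated integral lies in $\sigma_\eta[n]=\mathbb Cv_n$, because $M(\cO)$ normalizes $\ol N(\kappa)$.
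\end{proof}

Let $\gamma_0$ be the highest root in $N$. Under $(*)$, put $D_\kappa=S_\kappa$ if $p\nmid\langle\nu,\gamma_0^\vee\rangle$, and otherwise put
\[
D_\kappa=S_\kappa\smallsetminus x_{-\gamma_0}(F)\,\ol N_{x_\kappa,0+}.
\]
In general, put $\epsilon_0=\max_{\beta\in\Phi_N}v_F(\langle\nu,\beta^\vee\rangle)$ and $h_0=(\epsilon_0+1)\hgt\gamma_0$.

\begin{lem}\label{shell}
\begin{enumerate}
\item[(a)] If $(*)$ holds, then $\int_{D_\kappa}f(\bar u)\,d\bar u=0$ for all $\kappa>0$.
\item[(b)] If $n>2h_0$ and $d(\sigma)<n-h_0$, then $\int_{S_\kappa}f(\bar u)\,d\bar u=0$ for all $\kappa>h_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(D,h,\epsilon)$ be $(D_\kappa,0,0)$ in case (a) and $(S_\kappa,h_0,\epsilon_0)$ in case (b). Write $x=x_\kappa$. The set $D$ is stable under conjugation by $M(\cO)$ and under translation by $\ol N_{x,0+}$. So the map $L(\phi)=\int_D\phi(\bar u)\,d\bar u$, from $I(s,\sigma_\eta)$ to $\sigma_\eta$, is $M(\cO)$-equivariant and $\ol N_{x,0+}$-invariant. In particular $L(f)\in\mathbb Cv_n$.

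The quotient $G_{x,n-h}/G_{x,n+}$ is abelian. Hence
\[
H=\ol N_{x,n-h}\cdot(\ol B_M)_{n-h}M_{n+1}\cdot N_{x,n-h}
\]
is a group containing $G_{x,n+}$. It has a character $\theta$ that equals $\eta\circ\nu$ on the middle factor and is trivial on the outer factors. Let $\phi$ be the projection of $f$ to the $\theta$-eigenspace. Since $\kappa>h$, the group $N_{x,n-h}$ lies in $K_{n+1}$ and fixes $f$. Therefore $L(\phi)=\mathsf E_hL(f)$. By Lemma \ref{Eh}, it is enough to prove that $\phi$ vanishes on $D$.

Write $\bar u\in D$ as $\prod_{\beta\in\Phi_N}x_{-\beta}(a_\beta)$, and put $d_\beta=v_F(a_\beta)-\beta(x)\ge0$. At least one $d_\beta$ is zero. We claim that some $\beta\in\Phi_N$ satisfies
\begin{equation}\label{choice}
v_F(\langle\nu,\beta^\vee\rangle)\le\epsilon,\qquad d_\beta+\epsilon\le h,\qquad d_{\beta'}>d_\beta+\epsilon\ \text{ whenever }\hgt\beta'<\hgt\beta .
\end{equation}
In case (a), take $\beta$ of least height with $d_\beta=0$. The first condition then follows from $(*)$ and the definition of $D_\kappa$. In case (b), take $\beta$ minimizing $d_\beta+(\epsilon+1)\hgt\beta$; the minimum is at most $h_0$.

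Let $g=x_\beta(c)$ with $a_\beta c\in\fp^{n-\epsilon}$. Then $g\in G_{x,n-\epsilon-d_\beta}\subset G_{x,n-h}$. Expand $\Ad(\bar u^{-1})(cX_\beta)$ as a polynomial in the $a_{\beta'}$. By \eqref{choice}, every term that involves a root $\beta'$ of smaller height than $\beta$ lies in $\fg_{x,n+}$. Every other term, apart from $cX_\beta$, has a weight of height at most $0$. Since no root has height $0$,
\[
\Ad(\bar u^{-1})(cX_\beta)\in cX_\beta\pm a_\beta cH_\beta+\operatorname{Lie}(\ol U)_{x,n-h}+\fg_{x,n+}.
\]
So $\bar u^{-1}g\bar u\in H$, and
\[
\phi(\bar u)=\phi(g\bar u)=\theta(\bar u^{-1}g\bar u)\phi(\bar u)=\psi(\pm\langle\nu,\beta^\vee\rangle a_\beta c)\,\phi(\bar u).
\]
By \eqref{choice} the scalar differs from $1$ for some $c$. Hence $\phi(\bar u)=0$.
\end{proof}

\begin{prop}\label{Ktype}
Assume $(*)$. Among irreducible generic representations with $d(\sigma)<n$, the local coefficient $C_\psi(s,\sigma_\eta)$ depends only on $j_\sigma$. In the setting of Theorem \ref{general}, so does $\gamma(s,\sigma_\eta,r_1,\psi)$.
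\end{prop}

\begin{proof}
By Lemmas \ref{formula} and \ref{shell}(a), for $\operatorname{Re}s\gg0$ the number $C_\psi(s,\sigma_\eta)^{-1}$ is the sum of the integrals of $\lambda\circ f$ over $\ol N(\cO)$ and over the sets $S_\kappa\smallsetminus D_\kappa$. If $f(\bar u)\ne0$, then $\bar u\in Nm\dot w_0^{-1}u$ for unique $m\in M$ and $u\in N'(\cO)$, and
\[
\lambda(f(\bar u))=\psi(u)\,\eta(\nu(m))\,|\nu(m)|^s\,\delta_P^{1/2}(m)\,W_{v_n}(m).
\]
It remains to see that $m\in Z_MM(\cO)$ on these sets. If $\bar u\in\ol N(\cO)$, then $\bar uu^{-1}\dot w_0\in P\cap K$, so $m\in M(\cO)$.

Let $\bar u\in S_\kappa\smallsetminus D_\kappa$ and $x=x_\kappa$. In this case $\gamma_0^\vee$ is central in $M$. The reflection in $\gamma_0$ fixes $\Phi_M$ and sends $\Phi_N$ to $-\Phi_N$. So it equals $w_0=w_0^{-1}$, and $P'=P$. We have $\bar u\in x_{-\gamma_0}(a)G_{x,0+}$ with $v_F(a)=\gamma_0(x)$. In $\mathrm{SL}_2$,
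\[
x_{-\gamma_0}(a)=x_{\gamma_0}(a^{-1})\,\dot s\,x_{\gamma_0}(a^{-1}),\qquad \dot s\in\gamma_0^\vee(F^\times)\,T(\cO)\,\dot w_0^{-1}.
\]
The element $x_{\gamma_0}(a^{-1})$ lies in $G_{x,0}$, so it normalizes $G_{x,0+}=\ol N_{x,0+}M_1N_{x,0+}$. Hence
\[
\bar u\in N\dot sG_{x,0+}N=N\dot sM_1N\subset N\,Z_MM(\cO)\,\dot w_0^{-1}N,
\]
as required. The last assertion follows from \eqref{mobius}.
\end{proof}

\subsection{The stable formula}\label{sec:stable}
\begin{proof}[Proof of Theorem \ref{general} under $(*)$]
Let $n=d(\eta)\ge1$. We first note that
\begin{equation}\label{onlyomega}
\text{for }2d(\sigma)<n,\text{ the factor }\gamma(s,\sigma_\eta,r_1,\psi)\text{ depends on }\sigma\text{ only through }\omega_\sigma .
\end{equation}
For adapted $\psi$ this follows from Propositions \ref{jstable} and \ref{Ktype}, since $Z_M$ is connected. It then holds for every $\psi$ by (G2).

The rest uses only \eqref{onlyomega}. Write $T=Z_M\times T'$ and $\mu=\omega_\sigma\boxtimes1$. This character has depth at most $d(\sigma)$, so we may replace $\sigma$ by the generic constituent of its principal series. The character $x\mapsto\psi(c_\eta x)$ is adapted to $\eta$. So \eqref{abelian} and the rule for changing $\psi$ in Tate's factor give
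\[
\gamma(s,(\mu\circ\beta^\vee)\eta,\psi)=\mu(\beta^\vee(c_\eta))^{-1}\gamma(s,\eta,\psi).
\]
Multiply over the weights of $r_1$ and use (G1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
The formula follows from Section \ref{sec:E6}. It shows that the condition $\omega_{\pi_1}^{10}=\omega_{\pi_2}^{10}$ is sufficient.

Conversely, for $c\in F^\times$ of large absolute value, choose $\chi$ with $c_\chi=c/3$. Then $\chi^3(1+x)=\psi(cx)$ for $v_F(x)>d(\chi)/2$, and $d(\chi^3)=d(\chi)-v_F(3)$. Thus $c_{\chi^3}/c\to1$ as $|c|\to\infty$. If \eqref{stab} holds for all sufficiently ramified $\chi$, it follows that $\omega_{\pi_1}^{10}(c)=\omega_{\pi_2}^{10}(c)$ for all large $c$. These elements generate $F^\times$.
\end{proof}

\subsection{The remaining residue characteristics}
Here we prove \eqref{onlyomega} for large $n$ without assuming $(*)$. This completes the proof of Theorem \ref{general}; it is not needed for Theorem \ref{main}. ``Large'' means larger than a constant depending only on $F$ and $(G,P,\nu)$. By (G2) we take $\psi$ adapted to $\eta$.

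\begin{prop}\label{point}
Let $(G,P,\nu)$ be as at the start of Section \ref{sec:lc}. There is an element $u_G\in\ol U_M$, independent of $n$, $\eta$ and $\psi$, with the following property. For $n$ large there are compactly supported complex measures $\mathfrak m_s$ on $B_Mu_G\ol U_M(\cO)$, independent of $\sigma$ and $v$, such that
\[
C_\psi(s,\sigma_\eta)^{-1}=\int W_v\,d\mathfrak m_s
\]
whenever $2d(\sigma)<n$, $\lambda(v)=1$, and $v$ is fixed by $T_{n/2}$ and $\ol U_M(\cO)$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the linear form on $\fg$ that equals $1$ on $X_\beta$ for $\beta\in\Delta$, and vanishes on $\operatorname{Lie}T$ and on the other root vectors. Extend differentials of characters of $T$ by zero on the root spaces, and put
\[
\xi_0=\mathcal E+d\nu,\qquad \xi_1=\mathcal E+d(w_0\nu).
\]
Let $h\ge0$ be an integer and let $n$ be large in terms of $h$. Through the exponential map and $\psi$, the characters of $K_{n-h}/K_{n+1}$ correspond to the elements of $\fg^*(\cO)$ modulo $\fp^{h+1}$.

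By the Iwahori factorization, there is $f^h\in I(s,\sigma_\eta)$ supported on $P\dot w_0^{-1}N'_{h+1}$, with $f^h(\dot w_0^{-1})=v^h$, that transforms by $\psi$ under $U_{h+1}$ and by $\xi_1$ under $K_{n-h}$. By \eqref{vh}, we have $\mathsf P_nf^h=\operatorname{vol}(N'_{h+1})f$. Lemmas \ref{Eh}, \ref{formula} and \ref{shell}(b) give
\begin{equation}\label{double}
C_\psi(s,\sigma_\eta)^{-1}=c_1\int_{U(\cO)}\psi^{-1}(u)\int_{\ol N(h_0)}\lambda\bigl(\mathsf E_hf^h(\bar uu)\bigr)\,d\bar u\,du ,
\end{equation}
with $c_1$ independent of $\sigma$ and $v$.

The functional $\phi\mapsto\int_{\ol N(h_0)}\lambda(\mathsf E_h\phi(\bar u))\,d\bar u$ transforms by $\xi_0$ under $\ol B_{n-h}$. The forms $u\xi_1$ and $\xi_0$ agree on $\operatorname{Lie}U$. So the inner integral vanishes unless $u\xi_1\equiv\xi_0$ modulo $\fp^{h+1}$. Moreover $f^h$ is left $N$-invariant. So $f^h(\bar uu)\ne0$ forces $(\bar uu\xi_1)(X_\beta)\in\fp^{h-c_2}$ for $\beta\in\Phi_N$, where $c_2$ depends only on the compact set $\ol N(h_0)$. Thus \eqref{double} may be restricted to the set $\Omega_h\subset U(\cO)\times\ol N(h_0)$ defined by
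\[
u\xi_1\equiv\xi_0\bmod\fp^{h+1},\qquad(\bar uu\xi_1)(X_\beta)\in\fp^{h-c_2}\ \ (\beta\in\Phi_N),\qquad\bar uu\in P\dot w_0^{-1}N'_{h+1}.
\]
These sets are compact, decrease with $h$, and do not depend on $n$, $\eta$, $\psi$ or $\sigma$. They are non-empty, because \eqref{double} is not identically zero. Their intersection is defined by
\[
u\xi_1=\xi_0,\qquad(\bar u\xi_0)|_{\operatorname{Lie}N}=0,\qquad\bar uu\in P\dot w_0^{-1}.
\]

This intersection is a single point. Indeed $u$ is unique, because $U$ acts freely on the forms that agree with $\mathcal E$ on $\operatorname{Lie}U$ \cite[Theorem 1.2]{Kos}. Next, $\bar u\xi_0$ agrees with $\xi_0$ on $\operatorname{Lie}\ol P$. So it equals $\xi_M$, the extension by zero of $\xi_0|_{\operatorname{Lie}M}$. The stabilizer of $\xi_M$ in $\ol N$ is trivial: if $g=\prod x_{-\beta}(a_\beta)\ne1$ and $\beta$ has least height with $a_\beta\ne0$, then $(g\xi_M)(X_\beta)=\pm a_\beta\langle\nu,\beta^\vee\rangle\ne0$. So $\bar u$ is unique too.

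At this point write $\bar uu\in Nm_0\dot w_0^{-1}$. The form $\dot w_0^{-1}\xi_1$ agrees with $\xi_M$ on $\operatorname{Lie}P$, and $\bar uu\xi_1=\xi_M$. Hence $m_0$ fixes $\xi_M|_{\operatorname{Lie}M}$, and therefore fixes $\mathcal E|_{\operatorname{Lie}M}$. The latter form corresponds to a regular nilpotent element of $\operatorname{Lie}\ol U_M$. So $m_0\in Z_Mu_G$ for some $u_G\in\ol U_M$.

Finally, let $(u,\bar u)\in\Omega_h$, with $\bar uu\in Nm\dot w_0^{-1}N'$. Then $\lambda(\mathsf E_hf^h(\bar uu))$ is the integral of $W_v$ against a measure on $M_{n-h}\,m\,M_{h+1}$ that is independent of $\sigma$ and $v$. As $h$ grows, $\Omega_h$ shrinks to the point above and these sets shrink to $m_0$. Fix $h$ so large that they all lie in the open set $B_Mu_G\ol U_M(\cO)$.
\end{proof}

\begin{proof}[Proof of \eqref{onlyomega} for large $n$]
Choose $t\ge d(\sigma)$ with $(n-1)/2\le t<n/2$. Let $y=y_t$, formed in $M$, and put $a=n/3$. The group $M_{y,a}/M_{y,t+}$ is abelian and commutes with the image of $U'=(U_M)_{y,(t-a)+}$. Call a vector $v$ \emph{good} if $\lambda(v)=1$, if $v$ is fixed by $M_{y,t+}$ and $T'_a$, and if it transforms by $\psi$ under $U'$ and by some character $\theta$ under $M_{y,a}$.

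Good vectors exist. By (T), $\lambda$ is non-zero on the average of $v_t$ over $T'_a$. Decompose this average under $M_{y,a}$, and rescale a component on which $\lambda$ is non-zero. By (T) again, for a good vector $W_v|_T$ is $\omega_\sigma\boxtimes1$ on $Z_MT'_a$ and zero elsewhere.

For $n$ large, all the elements $u_{G^{(i)}}$ lie in $M_{y,a}$. Let $b_\beta$, for $\beta\in\Delta_M$, be the $x_{-\beta}$-coordinate of $\prod_iu_{G^{(i)}}^{-a_i}$. The other root components of this product lie in $M_{y,t+}$ for $n$ large. Proposition \ref{point} and \eqref{mobius} give
\begin{equation}\label{theta}
\gamma(s,\sigma_\eta,r_1,\psi)=\Gamma(s,\omega_\sigma)\prod_{\beta\in\Delta_M}\theta(x_{-\beta}(b_\beta)),
\end{equation}
where $\Gamma$ depends on $\sigma$ only through $\omega_\sigma$. Since $\theta$ is trivial on $\ol U_M(\cO)$, it suffices to prove $b_\beta\in\cO$. The $b_\beta$ do not depend on $n$, $\eta$ or $\psi$, so we may test \eqref{theta} on convenient data.

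Take $n=2t+1$ with $t$ a large integer, and fix $\beta\in\Delta_M$. Let $z\in\fp^{t+1}$. The form $\xi=\mathcal E-z\,d\beta$ defines a character of $M_{y,a}/M_{y,t+}$. Extend its restriction to $T_a$ to a character $\mu$ of $T/Z_M$. After an unramified twist in general position, $\sigma=\Ind_{\ol B_M}^M\mu$ is irreducible. It contains a function supported on $\ol B_MU'$ that transforms by $\psi$ under $U'$ and by $\xi$ under $M_{y,a}$, and the Whittaker integral of this function is non-zero.

Translate this function by $x_\beta(z)\in M_{y,0}$. We have
\[
\Ad(x_\beta(-z))H=H+z\,d\beta(H)X_\beta\quad(H\in\operatorname{Lie}T),\qquad \Ad(x_\beta(-z))X_{-\beta}=X_{-\beta}-zH_\beta-z^2X_\beta .
\]
So after rescaling we get a good vector with $\theta(x_{-\beta}(c))=\psi(z^2c)$, and with $\theta$ trivial on the other negative simple root subgroups. By (G1) and \eqref{abelian}, the left side of \eqref{theta} equals $\gamma(s,\eta,\psi)^{\dim r_1}$ for every $z$. Comparing with $z=0$ gives $\psi(z^2b_\beta)=1$. This holds for every $\psi$ of depth $n$, so $z^2b_\beta\in\fp^{n+1}$. Taking $v_F(z)=t+1$ gives $b_\beta\in\cO$.
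\end{proof}

\subsection{Descent of partial Bessel functions}
Let $G=\GL_6$, and let $\psi$ have depth $n$. Let $0\le t<n$ and $\delta=n-t$. Then $U[t]$ is defined by $v_F(u_{ij})\ge(j-i)\delta$. The group $\ol B[t]$ consists of the lower triangular $g$ with
\[
v_F((g-1)_{ij})>n-(i-j+1)\delta\qquad(i\ge j).
\]

\begin{prop}\label{descent}
Let $k=\lfloor n/\delta\rfloor$ and assume $k<6$. Let $\pi$ be irreducible generic with $d(\pi)\le t$. There is an irreducible generic representation $\tau$ of $\GL_k(F)$, with $d(\tau)\le t$ and $\omega_\tau=\omega_\pi$, such that the generic constituent $\pi'$ of $\tau\times1\times\dots\times1$ satisfies $j_{\pi'}=j_\pi$.
\end{prop}

\begin{proof}
Let $R$ be the group of lower triangular matrices in $K$ whose upper left $k\times k$ block is the identity. We first show that $W=W_{v_t}$ restricts on $R$ to the characteristic function of $R\cap\ol B[t]$.

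Let $g\in R$ with $W(g)\ne0$. Since $n-i\delta<0$ for $i>k$, we can make the first column of $g$ that of the identity by multiplying on the right by an element of $\ol B[t]$. Suppose that the first $j-1$ columns have been treated in this way, where $j\ge2$. Let
\[
u=1+\sum_{i\ge j}c_iE_{j-1,i},\qquad c_i\in\fp^{(i-j+1)\delta}.
\]
Then $u\in U[t]$ and $gug^{-1}\in U$, so $\psi(gug^{-1})=\psi(u)$. This says that $\psi(\sum_ic_i(g^{-1}-1)_{ij})=1$ for all such $c_i$. Hence $\ol B[t]$ contains the matrix $g'$ whose $j$-th column is that of $g^{-1}$ and whose other columns are those of the identity. Replacing $g$ by $gg'$ treats the $j$-th column. By induction the original $g$ lies in $\ol B[t]$, as claimed.

It follows that the average $v$ of $v_t$ over $R$ has $\lambda(v)\ne0$. Embed $\GL_k$ as the upper left block, and mark its objects with primes. The group $K'=\GL_k(\cO)$ normalizes $R$. It contains $\ol B{}'[t]$, because $k\delta\le n$. So $v$ is fixed by $R\,\ol B{}'[t]$, which contains $\ol B[n]$. By \eqref{proj}, $\mathsf P_nv$ is a non-zero multiple of $v_n$.

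Let $\varrho$ be the irreducible representation of $K$ generated by $v_n$. Project $v$ to $\varrho$ equivariantly, and note that $\mathsf P_n=\mathsf P_n\mathsf P'_n$. We find that $\varrho^R$ has an irreducible $K'$-constituent $\varrho'$ containing a $\ol B{}'[t]$-fixed vector $v'$ with $\mathsf P'_nv'\ne0$.

Let $\tau$ be an irreducible quotient of the compact induction of $\varrho'$ to $\GL_k(F)$. It contains $\varrho'$. By Proposition \ref{howe}(a) and \eqref{proj}, $\tau$ is generic and its Whittaker functional is non-zero on $v'$. So $d(\tau)\le t$ by Proposition \ref{howe}(b). The characters $\omega_\tau$ and $\omega_\pi$ agree on $\cO^\times$, and an unramified twist of $\tau$ makes them equal.

The lower parabolic subgroup of type $(k,1,\dots,1)$ meets $K$ in $K'R$. By Frobenius reciprocity, $\varrho$ occurs in the representation induced from $\tau\boxtimes1\boxtimes\dots\boxtimes1$, hence in one of its irreducible constituents. That constituent is generic by Proposition \ref{howe}(a), so it is $\pi'$. It has central character $\omega_\pi$, and its vector $v_n$ generates $\varrho$. Therefore $j_{\pi'}=j_\pi$.
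\end{proof}

\subsection{Proof of main theorem}
Put $\eta=\chi^3$, $n=d(\eta)$ and $\delta=n-t$. Then \eqref{threshold} is equivalent to
\begin{equation}\label{two}
2\delta+v_F(6)>n\qquad\text{and}\qquad(p+1)\delta>n .
\end{equation}
For a representation $\tau$ of a general linear group, write $D(\tau)=\gamma(s,\tau\otimes\eta,\psi)$. By (G1), the right side in Theorem \ref{main}(a) is the factor of the generic constituent of $\omega_\pi\times1\times\dots\times1$, which has depth at most $t$. So both parts of the theorem concern equalities between representations with the same central character. By (G2), we may take $\psi$ adapted to $\eta$ whenever $n\ge1$.

\subsubsection{Sufficiency}
If $n>2t$, part (a) follows from Corollary \ref{central}. Assume $n\le2t$. Then \eqref{two} forces $p\in\{2,3\}$, so $v_F(6)=v_F(p)$. It also shows that $k=\lfloor n/\delta\rfloor$ satisfies $2\le k\le p$.

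Let $\tau$ be given by Proposition \ref{descent}, and put $\omega=\omega_\pi$. By \eqref{cube}, Proposition \ref{Ktype} and (G1),
\[
\gamma(s,\pi\otimes\chi,\wedge^3,\psi)=
\begin{cases}
D(\tau)^6\,D(\omega)^4\,D(1)^4,&k=2,\\
D(\tau)^3\,D(\tau^\vee\otimes\omega)^3\,D(\omega)\,D(1),&k=3 .
\end{cases}
\]
Both $\tau$ and $\tau^\vee\otimes\omega$ have depth at most $t$, and in both cases their exponents are divisible by $p$. So it is enough to prove that every irreducible representation $\tau$ of $\GL_k(F)$ with $d(\tau)\le t$ satisfies
\begin{equation}\label{pth}
D(\tau)^p=D(\omega_\tau)^p\,D(1)^{(k-1)p}.
\end{equation}

Choose $y$ such that $G_{y,t+}$ has non-zero fixed vectors in $\tau$. As $n/2\le t<n$, the group $G_{y,n/2}/G_{y,t+}$ is abelian. Let $v$ be an eigenvector of this group. Its character is $1+X\mapsto\psi(\tr YX)$ for some $Y\in\fg_{y,\delta}$. The inequalities \eqref{two} say that $v_F(p)+\delta>t$ and $p\delta>t$. Hence $(1+Y)^p$ lies in $G_{y,t+}$ and fixes $v$.

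Also $\det(1+Y)=(1+\tr Y)(1+z)$ with $v_F(z)\ge2\delta>n/2$, and $\eta(1+z)^p=\psi(pz)=1$ by \eqref{two}. Lemma \ref{gauss} now gives
\[
D(\tau)^p=D(1)^{kp}\,\eta(1+\tr Y)^{-p}\,\psi(p\tr Y).
\]
The same computation applies to the character $\omega_\tau$ of $\GL_1(F)$, with $\tr Y$ in place of $Y$. Dividing the two formulas gives \eqref{pth}. This proves (a).

\subsubsection{Necessity}
Let $t$ be an integer. Assume that \eqref{stab} holds for all pairs of depth at most $t$ with equal central characters. We must prove \eqref{two}. We use only generic constituents of principal series, whose factors are given by (G1).

Suppose first that $n\le t$. For $\mu=\eta^{-1}|\cdot|^z$, the factor attached to $\mu\times\mu^{-1}\times1\times1\times1\times1$ is
\[
\gamma(s+z,1,\psi)^6\,\gamma(s-z,\eta^2,\psi)^6\,\gamma(s,\eta,\psi)^8 .
\]
It vanishes at $s=-z$ for all but countably many $z\in\mathbb C$, so it cannot be independent of $z$. Hence $n>t$ and $\delta\ge1$.

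Extend $D$ to a homomorphism from the additive group of the integral group ring of the characters of depth at most $t$. For such characters $\mu_1,\dots,\mu_6$ put $q_i=[\mu_i]-[1]$, and let $\Sigma_j$ be the $j$-th elementary symmetric polynomial in the $q_i$. Then
\[
\sum_{i<j<l}[\mu_i\mu_j\mu_l]-10[\mu_1\cdots\mu_6]-10[1]=-6\Sigma_2-9\Sigma_3-10(\Sigma_4+\Sigma_5+\Sigma_6).
\]
By assumption $D$ is trivial on the left side. Taking all but two, then all but three, then all but four of the $\mu_i$ trivial, we obtain
\begin{equation}\label{relations}
D(q_1q_2)^6=D(q_1q_2q_3)^9=D(q_1q_2q_3q_4)^{10}=1
\end{equation}
for all choices of the $\mu_i$.

Let $2\le k\le4$, and let $z_1,\dots,z_k\in F$ satisfy $\delta\le v_F(z_i)<n$. Choose $\mu_i$ of depth $t_i=n-v_F(z_i)\le t$ with $\mu_i(1+x)=\psi(z_ix)$ for $v_F(x)>t_i/2$. For a non-empty subset $S$ of $Q=\{1,\dots,k\}$ put
\[
\Pi_S=\prod_{S'\subset S}\Bigl(1+\sum_{i\in S'}z_i\Bigr)^{(-1)^{|S|-|S'|}}.
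\]
This is a power series with integer coefficients, and it equals $1$ when any $z_i$ with $i\in S$ vanishes. Its lowest non-constant term is read off from its logarithm:
\[
\Pi_S\in1+\bigl((-1)^{|S|-1}(|S|-1)!+\fp\bigr)\prod_{i\in S}z_i .
\]
Apply \eqref{abelian} to each product of distinct $\mu_i$, with $z$ the corresponding sum of the $z_i$. In the alternating product the factors $D(1)$ and $\psi(z)$ cancel, and we are left with
\begin{equation}\label{product}
D(q_1\cdots q_k)=\eta(\Pi_Q)^{-1}\prod_{i=1}^k\mu_i\bigl(\Pi_Q\,\Pi_{Q\smallsetminus\{i\}}\bigr)^{-1}.
\end{equation}

Suppose that $p\le3$ and $(p+1)\delta\le n$. Take $k=p+1$. We can choose the $z_i$ so that $z=z_1\cdots z_k$ is any prescribed element of valuation $n$. Then $\Pi_Q\in1+\fp^n$ and $\Pi_{Q\smallsetminus\{i\}}\in1+\fp^{t_i}$, and \eqref{product} becomes
\[
D(q_1\cdots q_k)=\psi\bigl((-1)^k((k-1)!-k\,(k-2)!)\,z\bigr)=\psi\bigl((-1)^{p}(p-1)!\,z\bigr).
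\]
For suitable $z$ this is a primitive $p$-th root of unity. That contradicts \eqref{relations}, since $2\nmid9$ and $3\nmid10$. So $(p+1)\delta>n$ when $p\le3$.

Suppose finally that $2\delta+v_F(6)\le n$. Take $k=2$. We can choose $z_1,z_2$ so that $6z_1z_2$ is any prescribed element of valuation $n$. For $x\in\fp$ we have
\[
(1+x)^6\in1+6x(1+\fp)+x^p\cO,
\]
and the last term can be omitted if $p\ge5$. If $p\le3$, we have just shown that $p\delta>t$, and also $2p\delta>n$. So in all cases
\[
(1+z_2)^6\equiv1+6z_2\bmod\fp^{t_1+1},\qquad(1+z_1)^6\equiv1+6z_1\bmod\fp^{t_2+1},\qquad\Pi_Q^6\equiv1-6z_1z_2\bmod\fp^{n+1}.
\]
By \eqref{product}, $D(q_1q_2)^6=\psi(-6z_1z_2)$. This differs from $1$ for a suitable choice, which again contradicts \eqref{relations}.

So the first inequality of \eqref{two} holds. For $p\ge5$ it implies the second. Theorem \ref{main} is proved.\qed

\begin{remark}\label{realt}
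For $p\ge5$, part (b) holds for every real $t$. The case $n=0$ was treated above, so let $1\le n\le2t$. In $\GL_2$ take $y=y_{n/2}$ and $Y=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)\in\fg_{y,n/2}$, with $z\in\fp^n$. Let $\tau$ be an irreducible representation with trivial central character that contains the character $1+X\mapsto\psi(\tr YX)$ of $G_{y,n/2}$. It has depth at most $n/2$. It is generic, since $U$ acts non-trivially. Lemma \ref{gauss} gives $D(\tau)=\psi(-z)D(1)^2$. The factor attached to $\tau\times1\times1\times1\times1$ is therefore $\psi(-6z)D(1)^{20}$, which depends on $z$.
\end{remark}

\end{document}
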